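\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\K}{\mathbb K}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathsf T}
\newcommand{\x}{\mathsf x}
\newcommand{\eps}{\epsilon}

\title{Counting unicellular mobiles:\\ distances in coloured Eulerian maps of every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Unicellular mobiles are labelled one-face maps which encode pointed Eulerian maps and their oriented distances. In genus zero and for bounded degrees, Berg\`ere, Eynard, Guitter and Oukassi wrote their generating function $R_n$ as a ratio of determinants $\tau_n$ built on the double points of a spectral curve. We extend this theorem in two directions at once: the vertices may be cyclically coloured, with one weight per colour, and the genus $h$ is arbitrary. For every $n\geq1$, the product $\tau_n^{4h+2}R_n$ is a polynomial in $n$ and in the exponentials of the planar solution, of degree at most $2h$ in $n$. In particular we obtain the two-point function of $p$-constellations with $p$ vertex weights.
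\end{abstract}

\section{Introduction}

A mobile is a labelled graph which encodes a map together with the distances from one of its vertices. For planar maps, mobiles are trees, and the coding is due to Bouttier, Di Francesco and Guitter \cite{BDG04}. Chapuy \cite{Cha} extended it to orientable surfaces, where the trees become \emph{unicellular} (one-face) maps. Its natural domain is the family of \emph{Eulerian maps}, or hypermaps, whose faces are properly coloured in black and white.

The distance-dependent two-point function of these maps is carried by the generating function $R_n$ of mobiles rooted at a label $n$. For planar uncoloured maps it was found in \cite{BDG03} and explained by continued fractions in \cite{BG}. Berg\`ere, Eynard, Guitter and Oukassi \cite{BEGO} then solved the planar Eulerian case. For black and white degrees bounded by $p$ and $q$, generic weights and no face of degree one, they proved that
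\begin{equation}\label{eq:bego}
R_n=R\,\frac{\tau_{n-1}\tau_{n+1}}{\tau_n^2},\qquad
\tau_n=\frac{\det(\bar w_a^{\,n+b}-w_a^{n+b})}{\det(\bar w_a^{\,n+b})},
\end{equation}
where the $(w_a,\bar w_a)$ are the $pq-p-q$ double points of a spectral curve.

Two natural questions lie beyond this formula. The first is to colour the vertices cyclically with $m$ colours and to give each colour its own weight. Fusy and Guitter \cite{FG} did this for planar bipartite maps and for three-coloured triangulations. The second, raised in \cite{BEGO}, is to pass to higher genus. There the usual decomposition of a unicellular map produces nested infinite sums over labels, which Guitter \cite{Gui} evaluated in the scaling limit for bipartite quadrangulations of the torus. The two questions are linked: in positive genus, bipartite maps and constellations are no longer characterized by their face degrees, so colours are needed to reach them.

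We answer both. For $m$ colours and genus $h$ we prove that, for all $n\geq1$,
\begin{equation}\label{eq:intro}
R_n^{(h)}=\frac{\mathcal P_{h,\,n\bmod m}(n;\theta_{1,n},\dots,\theta_{N,n})}{\tau_n^{\,4h+2}},
\end{equation}
where $\mathcal P$ is a polynomial, $\tau_n$ is a product of $m$ explicit determinants, and $\theta_{a,n+m}=(w_a/\bar w_a)\theta_{a,n}$. More precisely, we (i) give a finite formula for $R_n^{(h)}$ in terms of maps with boundaries, with no restriction on degrees, (ii) extend \eqref{eq:bego} to $m$ vertex weights, with no genericity assumption, (iii) prove \eqref{eq:intro} for bounded degrees, with $\mathcal P$ of degree at most $2h$ in $n$, and (iv) show that for $m=1$ its degree in each $\theta_{a,n}$ is at most $4h+2$.

We start from the reduction of a random matrix to Hessenberg form, as in \cite{Tro,DE}. That the scalar reduction produces planar mobiles was shown by Abdesselam, Anderson and Miller \cite{AAM}; see also \cite{Buc,Qu}. We use blocks of size $s$ and select unicellular mobiles by the replica limit $s\to0$, a device used for one-face maps in \cite{BH}. The Hankel determinants of \cite{BG} become determinants of bimoments, which are familiar from the theory of rank-one commutators \cite{GP}. The closed form then follows by confronting two facts: the numerator of \eqref{eq:intro} satisfies a linear recurrence with polynomial coefficients, and it has a complete asymptotic expansion in exponentials.

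The paper is arranged as follows. Section~\ref{sec:mob} defines coloured mobiles and derives their equations. Section~\ref{sec:bim} relates them to maps with boundaries and proves (i). Section~\ref{sec:main} solves the planar problem and then proves our main result, Theorem~\ref{th:main}. Section~\ref{sec:app} treats constellations and maps with two marked vertices, and Section~\ref{sec:conc} lists what remains open. Two technical proofs are in the appendices.

\section{Mobiles}\label{sec:mob}

\subsection{From coloured Eulerian maps to mobiles}

Fix $m\geq1$. All congruences between integers are modulo $m$. We orient each edge of an Eulerian map with its black face on the right. The map is \emph{$m$-coloured} if its vertices carry colours in $\mathbb Z/m\mathbb Z$ which increase by one along every edge. Face degrees are then multiples of $m$. For $m=1$ there is no condition.

A white (resp.\ black) face of degree $k$ has a formal weight $g_k$ (resp.\ $\tilde g_k$), which is zero unless $k\equiv0$. A vertex of colour $c$ has a weight $t_c\in\C^*$, and we write $t_i=t_{i\bmod m}$. We set
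\[
V(y)=\sum_{k\geq1}g_k\frac{y^k}k,\qquad \tilde V(x)=\sum_{k\geq1}\tilde g_k\frac{x^k}k .
\]

\begin{definition}
A mobile is a map on a closed oriented surface with black, white and labelled vertices. Clockwise around each black or white vertex one reads a closed walk on the nonnegative integers.
\begin{itemize}
\item At a black vertex, a step is either $i\to i+1$ (a bud), or $j\to i$ with $i\leq j$ (half of a flagged edge).
\item At a white vertex, a step is either $i\to i-1$ (an edge to a labelled vertex of label $i$), or $i\to j$ with $i\leq j$ (half of a flagged edge).
\item A flagged edge joins a white step $i\to j$ to a black step $j\to i$, with $i\equiv j+1$.
\end{itemize}
White and black vertices with $k$ steps weigh $g_k$ and $\tilde g_k$. A vertex of label $i$ weighs $t_i$.
\end{definition}

For $m=1$, pointed Eulerian maps of genus $h$ are in bijection with unicellular mobiles of genus $h$ and minimal label $0$ \cite{BDG04}, \cite[Section 3]{Cha}. Faces become black and white vertices of the same degree. The vertices other than the origin are labelled by their oriented distance from it. Edges from distance $i-1$ to distance $i$ become corners at label $i$, and the other edges become flagged edges. For general $m$, our congruence says exactly that the distance modulo $m$ is a colouring.

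Let $R_n^{(h)}$ count the unicellular mobiles of genus $h$ with a marked corner at a vertex of label $n$, with an extra term $t_n$ when $h=0$. After a shift of labels, these are the pointed $m$-coloured maps with a marked edge going from distance $i-1$ to distance $i\leq n$ and ending at colour $n$. The origin carries no weight.

\subsection{Enumeration of mobiles}\label{sec:enum}

We represent the steps by independent $s\times s$ random matrices, called \emph{letters}. For $0\leq i\leq j$ with $i\equiv j+1$, let $P_{ij}$ have independent centred complex Gaussian entries of variance $\hbar$, and put $Q_{ji}=P_{ij}^*$. For $i\geq0$, let $R_i$ be a Wishart matrix of parameter $t_i$, that is $C^*C$ with $C$ a $(t_i/\hbar)\times s$ matrix of such Gaussians. All moments are polynomials in $\hbar$ and the $t_i$, so they make sense for arbitrary $t_i$.

We form semi-infinite block matrices $P$ and $Q$ by setting $P_{i,i-1}=R_i$ and $Q_{i-1,i}=1$ for $i\geq1$, the remaining blocks being zero. With $\kappa$ the joint cumulant and $\mathcal S=\tr V(P)+\tr\tilde V(Q)$, put
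\begin{equation}\label{eq:avg}
\langle f\rangle=\sum_{k\geq0}\frac1{k!\,\hbar^k}\,\kappa(f,\underbrace{\mathcal S,\dots,\mathcal S}_{k}).
\end{equation}
This is the formal expectation under the weight $e^{\mathcal S/\hbar}$.

A \emph{monomial} is a product of traces of words in the letters, the empty word having trace $s$. By Wick's theorem, the expectation of a monomial is a sum over mobiles attached to its traces. Indeed, pairing $P_{ij}$ with $Q_{ji}$ creates a flagged edge, and the letters $R_i$ are grouped into cycles, which are the labelled vertices. Each edge brings a factor $\hbar$, each vertex of the mobile a factor $1/\hbar$, and each face a factor $s$. At each order in the face weights the sum is finite and polynomial in $\hbar$ and $s$. We define
\[
\ell(f)=[s^1]\langle f\rangle=\sum_{d\geq0}\hbar^d\,\ell_d(f).
\]
Euler's relation gives
\begin{equation}\label{eq:Rell}
R_n^{(h)}=\ell_{2h}(\tr R_n).
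\end{equation}
Likewise $\ell_{2h}(\tr P_{ij})$ and $\ell_{2h}(\tr Q_{ji})$ count the black and white half-mobiles of genus $h$. The \emph{planar value} of a letter $\x$ is $\bar\x=\ell_0(\tr\x)$, and $\x-\bar\x$ is the \emph{centred} letter.

\begin{lemma}\label{lem:order}
The form $\ell_d$ vanishes on monomials of degree greater than $2d$ in the centred letters.
\end{lemma}

\begin{proof}
Fix $s$. A connected diagram attached to $r$ entries of letters has at least $r-1$ more edges than internal vertices. The joint cumulant of these entries for $\langle\cdot\rangle$ is therefore $O(\hbar^{r-1})$. For $r=1$ the order $\hbar^0$ is the sum over trees, which gives $\bar\x$ times the identity. So every cumulant of $r$ centred entries is $O(\hbar^{r/2})$, and the same holds for moments.
\end{proof}

In particular $\ell$ extends to formal series in the centred letters.

Put $J=Q-V'(P)$ and $\tilde J=P-\tilde V'(Q)$. For the letters other than $R_0$, define
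\[
E_{P_{ij}}=\tilde J_{ij},\quad E_{Q_{ji}}=J_{ji}\quad(i\leq j),\qquad
E_{R_i}=R_iJ_{i-1,i}-t_i,\quad E'_{R_i}=J_{i-1,i}R_i-t_i .
\]
For a word $\omega$ and a monomial $f$, Gaussian integration by parts gives
\begin{equation}\label{eq:SD}
\ell\big(\tr(E_\x\omega)\,f\big)=\hbar\,\ell\big(D_\x(\omega,f)\big),
\end{equation}
and a similar equation for $E'_{R_i}$. The \emph{contact term} $D_\x$ is a sum over the occurrences in $\omega$ and $f$ of the partner $\mathsf y$ of $\x$. Here $P_{ij}$ and $Q_{ji}$ are partners, and $R_i$ is its own partner. An occurrence $\omega=\omega'\mathsf y\omega''$ gives $\tr\omega'\,\tr\omega''\,f$. A factor $\tr(\mathsf y\omega')$ of $f$ is replaced by $\tr(\omega\omega')$. For $R_i$ the rule is the same, except that the letter $\mathsf y$ is kept on one side of the cut.

At order $\hbar^0$, the planar values solve $E_\x=0$. For $m=1$ these are the recursions of \cite{BDG04,BEGO}.

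\subsection{Mobiles with bounded degrees}\label{sec:bounded}

Let $p$ and $q$ be positive multiples of $m$ with
\[
N:=(pq-p-q)/m\geq1 .
\]
By \emph{bounded degrees} we mean that $g_k=\eps\lambda_k$ for $k\leq q$, $\tilde g_k=\eps\tilde\lambda_k$ for $k\leq p$, and the other face weights vanish. Here $\eps$ is a formal weight per face, and the complex numbers $\lambda_k,\tilde\lambda_k$ are subject only to $\lambda_q\tilde\lambda_p\neq0$. We work in $\K=\C((\eps^{1/N}))$, with the valuation $v$ such that $v(\eps)=1$.

Let $L=\max(p,q)$. The letter $R_0$ and the letters with $|i-j|\geq L$ do not occur in $\mathcal S$. Deleting them does not change $\ell$ on the other letters, and we do so except in Section~\ref{sec:bim}. The \emph{level} of a block $P_{ij}$ or $Q_{ij}$ is $\min(i,j)$. Let $\T$ add $m$ to all indices. The contact terms commute with $\T$, and $\T E_\x=E_{\T\x}$ when $\x$ has level at least $L$.

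The labels of a mobile with $F$ unlabelled vertices differ by at most $LF$. Hence the planar values converge:
\begin{equation}\label{eq:conv}
v\big(\overline{\T^\nu\x}-\x^\infty\big)\geq\nu/L-O(1).
\end{equation}
The limits form $m$-periodic doubly infinite matrices $P^\infty$ and $Q^\infty$.

\subsection{The commutator of $P$ and $Q$}

Put $C_{ij}=[P,Q]_{ij}-(t_i-t_{i+1})\delta_{ij}+t_0\delta_{i0}\delta_{j0}$. From $[P,Q]=[\tilde J,Q]=[P,J]$ we get, with $E_{R_0}=0$,
\begin{equation}\label{eq:C}
C_{ij}=\begin{cases}
\displaystyle\sum_{k\geq i}\tilde J_{ik}Q_{kj}-\sum_{k\leq j}Q_{ik}\tilde J_{kj}&(i<j),\\[3mm]
\displaystyle\sum_{k\geq j}P_{ik}J_{kj}-\sum_{k\leq i}J_{ik}P_{kj}+\delta_{ij}\big(E_{R_i}-E'_{R_{i+1}}\big)&(i\geq j).
\end{cases}
\end{equation}
Every term contains one of the $E_\x$ or $E'_\x$. With $\mathsf t=\diag(t_n)$ and $\mathsf t^+=\diag(t_{n+1})$, the planar values therefore satisfy
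\begin{equation}\label{eq:comm}
[\bar P,\bar Q]=\mathsf t-\mathsf t^+-t_0\,e_0e_0^t .
\end{equation}
When the vertex weights differ, this commutator has infinite rank. However the congruences give
\begin{equation}\label{eq:grading}
\mathsf t^+Q=Q\,\mathsf t,\qquad P\,\mathsf t^+=\mathsf tP .
\end{equation}
So $\mathsf Z=QP-\mathsf t^+$ commutes with $Q$ whenever $[P,Q]=\mathsf t-\mathsf t^+$.

\section{Bimoments}\label{sec:bim}

In this section the degrees are arbitrary.

\subsection{Maps with boundaries}

Let $t_c=\hbar M_c$, and let $\Pi_c$ be the projection of $\bigoplus_c\C^{M_c}$ onto its summand of colour $c$. Let $B=\sum_c\Pi_{c+1}B\Pi_c$ have independent complex Gaussian entries of variance $\hbar$, and put $A=B^*$. We define expectations by \eqref{eq:avg}, now with $\mathcal S=\tr V(B)+\tr\tilde V(A)$. For $m=1$ this is the formal two-matrix model.

For words $\omega_i$ in $A$, $B$ and the $\Pi_c$, the joint cumulant of $\hbar\tr\omega_1,\dots,\hbar\tr\omega_r$ has the usual expansion
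\[
\sum_{h\geq0}\hbar^{2h+2r-2}\,W_h(\omega_1,\dots,\omega_r).
\]
The \emph{amplitude} $W_h$ counts the $m$-coloured Eulerian maps of genus $h$ with $r$ boundaries, oriented and coloured as the words prescribe. No distance enters its definition. Amplitudes with words in $A$ alone are given by topological recursion \cite{CEO,BCCG}, and equation \eqref{eq:loop} reduces all the others to them. For $m=1$, see also \cite{EO,AB}.

\subsection{Reduction to Hessenberg form}

The \emph{bimoments} are the following polynomials in the letters:
\[
H_{kl}=(Q^kP^l)_{00}\,R_0,\qquad k,l\geq0 .
\]
For a permutation $\gamma$ of $\{1,\dots,r\}$, let $\tr_\gamma(O_1,\dots,O_r)$ be the product of $\tr(O_jO_{\gamma(j)}\cdots)$ over the cycles of $\gamma$.

\begin{proposition}\label{prop:hess}
With $O_j=\Pi_0A^{k_j}B^{l_j}\Pi_0$, we have
\begin{equation}\label{eq:hess}
\ell\big(\tr_\gamma(H_{k_1l_1},\dots,H_{k_rl_r})\big)=\hbar^r\sum_{\sigma}\big\langle\tr_\sigma(O_1,\dots,O_r)\big\rangle,
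\end{equation}
where the sum is over the permutations $\sigma$ such that $\sigma\gamma^{-1}$ is an $r$-cycle.
\end{proposition}

\begin{proof}
Let $\Xi$ be an independent $M_0\times s$ Gaussian matrix of variance $\hbar$. By Wick's theorem for $\Xi$, the right side is the coefficient of $s$ in $\langle\tr_\gamma(\Xi^*O_1\Xi,\dots,\Xi^*O_r\Xi)\rangle$. At a fixed order in the face weights this expectation is polynomial in $\hbar$ and the $t_c$. We may thus compute it when the $M_c$ are large integers.

A unitary change of basis reduces $\Xi$ to one $s\times s$ block $C_0$, whose coordinates we call level $0$. Suppose that levels $0,\dots,j$ have been chosen, level $i$ having colour $i$. The block column $j$ of $B$ has Gaussian blocks $B_{ij}$ on the levels $i\leq j$ with $i\equiv j+1$. A unitary change of the unused coordinates of colour $j+1$ reduces the rest of this column to one block $C_{j+1}$, which defines level $j+1$. By unitary invariance, the untreated columns remain independent and Gaussian. So the $B_{ij}$ and $C_i$ are independent, and $C_i^*C_i$ is Wishart with parameter $t_i'=t_i-s\hbar\lfloor i/m\rfloor$.

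Stop at a large level $\Lambda$, and count the unused coordinates as level $\Lambda+1$. Each term of $\mathcal S$ of given degree involves a bounded range of levels. By independence, only levels below $\Lambda$ contribute to the cumulants of the order considered.

Now conjugate $A$ and $B$ by the block-diagonal matrix with blocks $\Gamma_i=C_0^*\cdots C_i^*$. The superdiagonal blocks of $A$ become $1$, and the subdiagonal blocks of $B$ become $\Gamma_{i-1}C_i^*C_i\Gamma_{i-1}^{-1}$. In terms of the new matrices,
\[
\Xi^*A^kB^l\Xi\quad\text{becomes}\quad(A^kB^l)_{00}\,C_0^*C_0 .
\]
Given the $C_i$, the pair $(\Gamma_iB_{ij}\Gamma_j^{-1},\Gamma_jB_{ij}^*\Gamma_i^{-1})$ has the same Wick contractions as $(B_{ij},B_{ij}^*)$. Wishart moments are invariant under conjugation by any invertible matrix. Integrating the $B_{ij}$, and then the $C_i$ in decreasing order of $i$, therefore removes all the $\Gamma_i$.

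We obtain the model of Section~\ref{sec:enum} with $t_i'$ in place of $t_i$. Every diagram has a face, so this replacement does not affect the coefficient of $s$.
\end{proof}

\subsection{Reconstruction formula}

Let $H_{[n]}=(H_{kl})_{0\leq k,l<n}$. Let $\bar H$ be $H$ evaluated at the planar values. By Lemma~\ref{lem:order} and \eqref{eq:hess}, $\bar H_{kl}=W_0(\Pi_0A^kB^l)$.

\begin{theorem}\label{th:rec}
The matrices $\bar H_{[n]}$ are invertible. Put $\pi_{ii}=1$ and $\pi_{ik}=-\sum_{l<i}H_{il}(H_{[i]}^{-1})_{lk}$ for $k<i$. As series in the centred letters,
\begin{equation}\label{eq:rec}
P_{ij}=\sum_{k\leq i,\ l\leq j}\pi_{ik}H_{k,l+1}\big(H_{[j+1]}^{-1}\big)_{lj},\qquad
Q_{ij}=\sum_{k\leq i,\ l\leq j}\pi_{ik}H_{k+1,l}\big(H_{[j+1]}^{-1}\big)_{lj}.
\end{equation}
For a monomial $f$, one obtains $\ell_d(f)$ by substituting \eqref{eq:rec}, expanding to order $2d$ in $H-\bar H$, and applying \eqref{eq:hess}. In particular, $R_n^{(h)}$ is a finite sum of products of amplitudes and of at most $4h+2$ entries of $\bar H_{[n]}^{-1}$.
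\end{theorem}

\begin{proof}
Put $\mathsf L_{kn}=(Q^k)_{0n}$ and $\mathsf U_{nl}=(P^l)_{n0}R_0$. The matrix $\mathsf L$ is lower unitriangular, and $\mathsf U$ is upper triangular with diagonal blocks $R_n\cdots R_0$. Their planar values are invertible because $t_c\neq0$. We have
\[
(H_{kl})=\mathsf{LU},\qquad(H_{k,l+1})=\mathsf LP\mathsf U,\qquad(H_{k+1,l})=\mathsf LQ\mathsf U .
\]
Row $i$ of $\mathsf L^{-1}$ is $(\pi_{ik})$, since it kills the first $i$ columns of $H$. Column $j$ of $\mathsf U^{-1}$ is the last column of $H_{[j+1]}^{-1}$. This proves \eqref{eq:rec}.

The entries of $H-\bar H$ have no constant term in the centred letters, so Lemma~\ref{lem:order} justifies the truncation. Finally, the formula for $R_n=P_{n,n-1}$ contains two factors $H_{[n]}^{-1}$, and each order of the expansion adds at most one factor $\bar H_{[n]}^{-1}$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

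The sums of Theorem~\ref{th:rec} grow with $n$. We now evaluate them for bounded degrees.

\subsection{Spectral curve and double points}

Define
\[
\alpha_c(z)=\sum_{j=0}^{q/m}Q^\infty_{c-1,c-mj}\,z^{-j},\qquad
\beta_c(z)=\sum_{j=0}^{p/m}P^\infty_{c,c-1+mj}\,z^{j}.
\]
Their constant terms are $1$ and $R_c^\infty=t_c+O(\eps)$. The other coefficients are $O(\eps)$. The last ones have valuation exactly one, since
\begin{equation}\label{eq:extreme}
\bar Q_{i+q-1,i}=g_q\bar R_{i+1}\cdots\bar R_{i+q-1},\qquad\bar P_{i,i+p-1}=\tilde g_p .
\end{equation}
The \emph{symbol} of a band matrix $O$ on the class $c$ is $\sum_jO_{c,c+mj}z^j$. At the limit values, $Q^m$, $P^m$ and $\mathsf Z$ have the symbols
\[
X(z)=z\prod_c\alpha_c(z),\qquad Y(z)=\frac1z\prod_c\beta_c(z),\qquad Z(z)=\alpha_c(z)\beta_c(z)-t_c .
\]
By \eqref{eq:comm}, $Z$ does not depend on $c$. Thus $XY=\prod_c(Z+t_c)$. Up to normalization this is the spectral curve of \cite{BCCG}, and for $m=1$ that of \cite{BEGO}.

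\begin{lemma}\label{lem:double}
Over the algebraic closure of $\K$, the system $X(w)=X(\bar w)$, $Z(w)=Z(\bar w)$ has exactly $N$ solutions $(w_a,\bar w_a)$ with $v(w)>v(\bar w)$. They are simple, lie in $\K^2$, and satisfy $Y(w_a)=Y(\bar w_a)$. We have $v(w_a)=p/N$ and $v(\bar w_a)=-q/N$, and the $\bar w_a$ have distinct leading terms. Moreover $w_aX'(w_a)\neq\bar w_aX'(\bar w_a)$.
\end{lemma}

\begin{proof}
All zeros of $X$ have valuation $m/q$. So $X(w)\neq0$, and $Y(w)=Y(\bar w)$ follows from $XY=\prod_c(Z+t_c)$. The function $X$ is injective on $\{v\leq0\}$ and $Y$ is injective on $\{v\geq0\}$. Hence $v(w)>0>v(\bar w)$.

Now $X(w)=X(\bar w)\sim\bar w$ has negative valuation. This forces $v(w)>m/q$, so each $\alpha_c(w)$ is equivalent to its last term. By the same argument with $Y$, so is each $\beta_c(\bar w)$. At leading order the system reads
\[
w^{q-1}\bar w=\mathrm{const}\cdot\eps^m,\qquad w^{q/m}\bar w^{p/m}=\mathrm{const},
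\]
with nonzero complex constants. This fixes the valuations. The exponents have determinant $N$, so there are $N$ simple solutions, and they lift uniquely by Hensel's lemma. Since $q-1$ and $q/m$ are coprime, $\bar w$ determines $w$ at leading order. Finally, $wX'(w)-\bar wX'(\bar w)\sim-q\bar w$.
\end{proof}

\begin{definition}
We set $X_a=w_a/\bar w_a$ and
\begin{equation}\label{eq:tau}
\theta_{a,n}=\prod_{i=0}^{n-1}\frac{\beta_i(w_a)}{\beta_i(\bar w_a)},\qquad
u_n=\frac{\det_{1\leq a,b\leq N}\big(\bar w_a^{\,b-1}-\theta_{a,n}w_a^{b-1}\big)}{\det_{1\leq a,b\leq N}\big(\bar w_a^{\,b-1}\big)},\qquad
\tau_n=\prod_{i=1}^mu_{n+i}.
\end{equation}
\end{definition}

The equality $Y(w_a)=Y(\bar w_a)$ gives $\theta_{a,n+m}=X_a\theta_{a,n}$. All the $X_a$ have the same valuation $(p+q)/N$. For $n\geq1$ we have $v(\theta_{a,n})>0$, hence $v(u_n-1)>0$. In particular $\tau_n\neq0$ for $n\geq0$. For $m=1$, $\theta_{a,n}=X_a^n$ and $\tau_n$ is the determinant of \eqref{eq:bego}.

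\subsection{Baker--Akhiezer functions and the planar solution}

In this subsection and the next, $P$, $Q$, $J$ and $\mathsf Z$ stand for their planar values. The polynomials $f_n$ below are coloured versions of the Baker--Akhiezer functions of \cite{BEGO}. We obtain them from a resolvent.

\begin{proposition}\label{prop:planar}
For $n\geq1$,
\begin{equation}\label{eq:planar}
R_n^{(0)}=R_n^\infty\,\frac{\tau_{n-1}\tau_{n+1}}{\tau_n^2}=R_n^\infty\,\frac{u_n\,u_{n+m+1}}{u_{n+1}\,u_{n+m}} .
\end{equation}
\end{proposition}

\begin{proof}
Let $\chi=(y-P)^{-1}e_0$. Then $y^{n+1}\chi_n$ is a series in $y^{-m}$ with constant term $\bar R_1\cdots\bar R_n$. The down steps of $P$ have size one, so $\chi_{n+m}/\chi_n$ counts the walks from $n+m$ stopped at their first visit to $n$. As $n\to\infty$ in a residue class, this ratio tends to a series $z$ in $y^{-m}$ without constant term. The relation $(P^m\chi)_n=y^m\chi_n$ gives $Y(z)=y^m$, which determines $z$. We use $z$ as a variable in place of $y^{-m}$.

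Put $S=JP-\mathsf t^+=\mathsf Z-V'(P)P$. The planar equations give $Je_0=0$ and $Se_0=0$. By \eqref{eq:comm} and \eqref{eq:grading}, $[P,S]=-t_0e_0e_0^tP$. Hence $(y-P)S\chi=t_0(y\chi_0-1)e_0$, so $\chi$ is an eigenvector of $S$. Computing the eigenvalue on rows $n\to\infty$, we find
\begin{equation}\label{eq:chi0}
t_0(y\chi_0-1)=Z(z)-yV'(y).
\end{equation}
On the other hand $S\chi=yJ\chi-\mathsf t^+\chi$. Since $Q=J+V'(P)$, this gives
\begin{equation}\label{eq:Qchi}
y(Q\chi)_n=(Z(z)+t_{n+1})\chi_n-yU_n,\qquad U=\frac{V'(y)-V'(P)}{y-P}\,e_0 .
\end{equation}
Here $y^{n+2}U_n$ is a linear combination of the $y^{mj}=Y^j$ with $n+2\leq mj\leq q$. By induction from \eqref{eq:chi0} and \eqref{eq:Qchi}, $y^{n+1}\chi_n$ is a polynomial in $Y(z)$ and $Z(z)$.

Define the power series $f_n(z)=y^{n+1}\chi_n/(\beta_0\cdots\beta_n)$. The two equations become
\[
t_0f_0=\alpha_0-\frac{yV'(y)}{\beta_0},\qquad
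\sum_{j\geq0}Q_{n,n+1-mj}\,z^{-j}f_{n+1-mj}=\alpha_{n+1}f_n-\frac{y^{n+2}U_n}{\beta_0\cdots\beta_{n+1}} .
\]
Both fractions are Laurent polynomials in $z$. The first has degree $(p-1)q/m-p/m=N$, and the second has smaller degree. By induction, $f_n$ is a polynomial of degree $N$ whose leading coefficient does not depend on $n$.

The product $\beta_0\cdots\beta_nf_n$ is a polynomial in $Y$ and $Z$, so $f_n(\bar w_a)=\theta_{a,n+1}f_n(w_a)$. These are $N$ linear equations for the $N+1$ coefficients of $f_n$. Cramer's rule gives
\begin{equation}\label{eq:pivot}
\frac{\bar R_1\cdots\bar R_n}{R_0^\infty\cdots R_n^\infty}=f_n(0)=\varkappa\,\frac{u_{n+m+1}}{u_{n+1}},
\end{equation}
with $\varkappa\neq0$ independent of $n$. Taking the ratio of two consecutive values proves \eqref{eq:planar}.
\end{proof}

\subsection{A recurrence with polynomial coefficients}

An array $\mathbb N^r\to\K$ is \emph{holonomic} if its generating series is D-finite. We use the following standard facts \cite{Lip}. Algebraic series are D-finite. Holonomic arrays are stable under sums, termwise products, shifts and identifications of indices, restriction to arithmetic progressions and interlacing, and summation of one index up to another. A holonomic sequence satisfies a linear recurrence with polynomial coefficients.

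\begin{proposition}\label{prop:hol}
For every monomial $f$ and every $d$, the sequence $\Theta_\nu\,\ell_d(\T^\nu f)$ is holonomic, where $\Theta_\nu$ is a fixed finite product of factors $\tau_{m\nu+i}$ with $i\geq0$. One factor $\tau_n$ is needed for each factor $\bar H_{[n]}^{-1}$ in Theorem~\ref{th:rec}.
\end{proposition}

\begin{proof}
Amplitudes are holonomic in the exponents of $A$ and $B$, as we prove in Appendix~\ref{app:alg}. By Theorem~\ref{th:rec}, it remains to show that $\tau_n(\bar H_{[n]}^{-1})_{lk}$ is holonomic in $(n,l,k)$.

Transposition exchanges the roles of $P$ and $Q$ in the planar equations, because \eqref{eq:comm} implies $\tilde J_{n,n-1}=t_n$. Let $\tilde\chi=e_0^t(x-Q)^{-1}$ and $x^m=X(\tilde z)$. The previous proof then shows that $\tilde f_n=x^{n+1}\tilde\chi_n/(\alpha_0\cdots\alpha_n)(\tilde z)$ is a polynomial in $1/\tilde z$ of degree at most $N$, with constant term $1$.

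The matrix $\bar H$ splits into blocks $\bar H^{c}=(\bar H_{c+mi,c+mj})_{i,j}$ for $0\leq c<m$, and
\begin{gather*}
\sum_{i,j}\bar H^c_{ij}\,X(\tilde z)^{-i}Y(z)^{-j}=t_0\,(\alpha_0\cdots\alpha_c)(\tilde z)\,(\beta_0\cdots\beta_c)(z)\,\Sigma,\\
\Sigma=\sum_{j\geq0}(z/\tilde z)^j\,\tilde f_{c+mj}(\tilde z)\,f_{c+mj}(z).
\end{gather*}
Let $\hat H$ be the matrix of coefficients of $\Sigma$ in $1/\tilde z$ and $z$. It is obtained by multiplying $\bar H^c$ on the left and on the right by a lower and an upper triangular matrix, both with rational generating series. By \eqref{eq:pivot}, $\det\hat H_{[\nu]}=\varkappa^\nu u_{c+m\nu+1}/u_{c+1}$. If $\nu$ is the size of the block $c$ of $\bar H_{[n]}$, then $u_{c+m\nu+1}$ is one of the factors of $\tau_n$. So it suffices to prove that $(\det\hat H_{[\nu]})\hat H_{[\nu]}^{-1}$ is holonomic.

By \eqref{eq:Qchi}, the column $(z^jf_{c+mj})_j$ is an eigenvector of $Q^m$ with eigenvalue $X(z)$, except in finitely many entries. The same holds for the row $(\tilde z^{-j}\tilde f_{c+mj})_j$ and the eigenvalue $X(\tilde z)$. Inserting $Q^m$ between them shows that $(X(z)-X(\tilde z))\Sigma$ is a Laurent polynomial.

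Put $\eta=z/\tilde z$. Then $\Sigma$ is a Laurent polynomial in $z$ over $\K[[\eta]]$, and $(X(z)-X(z/\eta))/(1-\eta^{-1})$ is a monic Laurent polynomial in $z$ over $\K[\eta^{\pm1}]$. By long division, $\Psi=(1-\eta)\Sigma$ is a polynomial in $1/\tilde z$ and $z$. Its reduction modulo $\eps$ is $1/t_0$. Sorting roots by the sign of their valuation, we factor its restriction to $\tilde z=z$ as $\psi_-(1/z)\psi_+(z)$, with polynomials $\psi_\pm$ that do not vanish at $0$. Thus
\[
\Sigma=\frac{\psi_-(1/\tilde z)\,\psi_+(z)}{1-z/\tilde z}+\text{a polynomial}.
\]
In other words $\hat H=\hat H^0+\mathsf F$, where $\hat H^0$ is the product of a lower and an upper triangular banded Toeplitz matrix, and $\mathsf F$ has finitely many nonzero entries. The array $\mathsf B=(\hat H^0_{[\nu]})^{-1}$ is holonomic. For large $\nu$,
\[
\hat H_{[\nu]}^{-1}=\mathsf B-\mathsf B(1+\mathsf{FB})^{-1}\mathsf{FB}.
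\]
Only a corner of $1+\mathsf{FB}$ of fixed size has to be inverted. Its determinant is $\det\hat H_{[\nu]}$ times a geometric sequence, and Cramer's rule concludes.
\end{proof}

\subsection{Behaviour at large labels}

Linearize at $(P^\infty,Q^\infty)$ the scalar equations $E_\x=0$ for the letters $\x$ of level at least $L$. Let $\mathcal B$ be the space of solutions, indexed by all letters, whose valuations are bounded below. We have $E_\x=\x-\x^\infty+O(\eps)$. By iteration, such a solution is freely determined by its values on the levels below $L$.

\begin{lemma}\label{lem:spec}
The nonzero eigenvalues of $\T$ on $\mathcal B$ are among the $X_a$, and they have no nontrivial Jordan block.
\end{lemma}

\begin{proof}
The map $\T$ is nilpotent modulo $\eps$, so an eigenvalue $\xi\neq0$ has $v(\xi)>0$. An eigenvector extends to a doubly infinite solution $(\delta P,\delta Q)$, which is multiplied by $\xi$ under $\T$. By \eqref{eq:C}, it preserves $[P,Q]=\mathsf t-\mathsf t^+$ to first order, hence also $[\mathsf Z,Q^m]=0$.

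We first check that $\delta(Q^m)\neq0$. If $\delta Q=0$, the equations leave only the $\delta R_n$, and the commutator makes them constant, contrary to $\xi\neq1$. So let $(\delta_n)$ be the uppermost nonzero diagonal of $\delta Q$. The corresponding diagonal of $\delta(Q^m)$ is $\delta_n+\dots+\delta_{n+m-1}$. It cannot vanish identically, again because $\xi\neq1$.

Let $\mathsf a\neq0$ and $\mathsf b$ be the symbols of $\delta(Q^m)$ and $\delta\mathsf Z$ on a suitable class. The linearized commutation relation reads
\begin{equation}\label{eq:lin}
\mathsf b(z)\,\big(X(\xi z)-X(z)\big)=\mathsf a(z)\,\big(Z(\xi z)-Z(z)\big).
\end{equation}
The exponents of $\mathsf a$ lie in $[1-q,0]$, while $X(\xi z)-X(z)$ has $q$ nonzero roots. At one of these roots $z_0$, the symbol $\mathsf a$ vanishes to a lower order, and so $Z(\xi z_0)=Z(z_0)$. By Lemma~\ref{lem:double}, $(\xi z_0,z_0)=(w_a,\bar w_a)$ for some $a$, and $\xi=X_a$. That lemma also shows that the root $z_0$ is simple, so $\mathsf a(z_0)\neq0$.

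A Jordan chain would give a solution of \eqref{eq:lin} to first order in $\xi-X_a$. Differentiating at $(z_0,X_a)$ would make the differentials of $X(\xi z)-X(z)$ and $Z(\xi z)-Z(z)$ proportional. This contradicts the simplicity of the solution $(w_a,\bar w_a)$.
\end{proof}

Let $\mathcal X_r$ be the set of products of $r$ of the $X_a$, repetitions allowed, and let $\mathcal X=\bigcup_{r\geq0}\mathcal X_r$. The union is disjoint, because the $X_a$ have the same positive valuation.

Call a sequence \emph{$\rho$-small} if $v(a_\nu)\geq\rho\nu-O(1)$, and write $\T$ also for the shift of sequences. We use two elementary facts.
\begin{itemize}
\item[(S1)] The operator $\T-\xi$ maps the $\rho$-small sequences onto themselves. A preimage of $b$ is $-\sum_{i\geq\nu}\xi^{\nu-1-i}b_i$ if $v(\xi)<\rho$, and $\sum_{i<\nu}\xi^{\nu-1-i}b_i$ otherwise.
\item[(S2)] A finite sum $\sum c_\xi(\nu)\xi^\nu$, with polynomials $c_\xi$ and $v(\xi)<\rho$, is $\rho$-small only if it is zero. Otherwise a polynomial in $\T$ would reduce it to a single geometric sequence.
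\end{itemize}

\begin{proposition}\label{prop:exp}
For every monomial $f$ and every $d$, there are polynomials $c_\xi$, $\xi\in\mathcal X$, of degree at most $d$, such that
\[
\ell_d(\T^\nu f)-\sum_{v(\xi)<\rho}c_\xi(\nu)\,\xi^\nu
\]
is $\rho$-small for every $\rho$.
\end{proposition}

\begin{proof}
We write monomials in the variables $\varphi_\x=\x-\x^\infty$ and work modulo $\hbar^{d+1}$. Coefficients lie in $\C[[\eps^{1/N}]]$, and we allow $\eps$-adically convergent sums. We give $\hbar^i$ times a monomial of degree $r$ the \emph{order} $r+2i$.

Whenever a monomial contains a letter of level at least $L$, choose one such letter and rewrite
\[
\tr(\varphi_\x\omega)f\ \longmapsto\ \tr\big((\varphi_\x-E_\x)\omega\big)f+\hbar\,D_\x(\omega,f).
\]
By \eqref{eq:SD}, this preserves $\ell\circ\T^\nu$ for all $\nu\geq0$. The polynomial $\varphi_\x-E_\x$ is divisible by $\eps$ and has no constant term, and the contact term lowers the degree by at most two. So the order never decreases, and the iteration converges. Its limit is a linear map $\varpi$ with values in the span of the monomials in letters of level below $L$.

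On this span, let $\mathcal C=\varpi\circ\T$. Then $\ell\circ\T^{\nu+1}=\ell\circ\T^\nu\circ\mathcal C$. The operator $\mathcal C$ is triangular with respect to the power of $\hbar$, and then to the degree. On the graded piece of degree $r$ and given power of $\hbar$, it applies to each letter the transpose of $\T|_{\mathcal B}$. By Lemma~\ref{lem:spec}, this piece is killed by $\mu_r(\mathcal C)$, where
\[
\mu_r(\zeta)=\zeta^{\dim\mathcal B}\prod_{\xi\in\mathcal X_r}(\zeta-\xi).
\]
There are $d+1$ powers of $\hbar$. Hence, with $\mu=\prod_{r\leq K}\mu_r^{d+1}$, all terms of $\mu(\mathcal C)\varpi f$ have order greater than $K$.

Apply $\ell_d\circ\T^\nu$ to such a term, and split each variable into a centred letter and a constant. By Lemma~\ref{lem:order}, at least $K-2d$ of the factors must be constants, and these are bounded by \eqref{eq:conv}. So $\mu(\T)$ maps the sequence $\ell_d(\T^\nu f)$ to a $\rho$-small one, with $\rho=(K-2d)/L$.

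By (S1), our sequence is a $\rho$-small sequence plus a solution of $\mu(\T)a=0$. The nonzero roots of $\mu$ lie in $\mathcal X$ and have multiplicity $d+1$. By (S2), the expansions obtained for different $K$ are compatible.
\end{proof}

\begin{proposition}\label{prop:finite}
For all large $\nu$,
\begin{equation}\label{eq:finite}
\Theta_\nu\,\ell_d(\T^\nu f)=\sum_{\xi\in\mathcal X}c'_\xi(\nu)\,\xi^\nu ,
\end{equation}
where the sum is finite and the $c'_\xi$ are polynomials of degree at most $d$.
\end{proposition}

\begin{proof}
Call the left side $a_\nu$. Since $\Theta_\nu$ is a polynomial in the $X_a^\nu$, the sequence $a_\nu$ has an expansion as in Proposition~\ref{prop:exp}, with coefficients $c'_\xi$. By Proposition~\ref{prop:hol}, it satisfies $\sum_{i=0}^I\mathsf p_i(\nu)a_{\nu+i}=0$ for large $\nu$, with $\mathsf p_i\in\K[\nu]$ and $\mathsf p_0\neq0$. The valuation of a nonzero polynomial at the integer $\nu$ is constant for large $\nu$.

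By (S2), each term $c'_\xi(\nu)\xi^\nu$ satisfies the recurrence. Let $e$ be the largest degree of the $\mathsf p_i$. If $c'_\xi\neq0$, the leading coefficient in $\nu$ gives $\sum_i([\nu^e]\mathsf p_i)\,\xi^i=0$. So only finitely many terms occur.

Let $b_\nu$ be $a_\nu$ minus their sum. It satisfies the recurrence and is $\rho$-small for every $\rho$. The recurrence gives $v(b_\nu)\geq\min_{1\leq i\leq I}v(b_{\nu+i})-\rho_0$ for all large $\nu$, with a constant $\rho_0\geq0$. Iterating $k$ times, we get $v(b_\nu)\geq(\rho-\rho_0)k-O(1)$. Taking $\rho>\rho_0$ shows that $b_\nu=0$.
\end{proof}

\subsection{Return to small labels}

\begin{proposition}\label{prop:all}
Equation \eqref{eq:finite} holds for all $\nu\geq0$.
\end{proposition}

\begin{proof}
We use relations which do not feel the boundary at label $0$ and which can be solved towards it. Consider the expressions
\begin{itemize}
\item[(a)] $P_{ij}-\tilde g_p\delta_{j,i+p-1}$ for $j-i\geq p-1$, and $Q_{ij}$ for $i-j\geq q$;
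\item[(b)] $C_{ij}$ for $i\geq q-1$ or $j\geq p-1$.
\end{itemize}

\emph{Step 1: invariance under translation.} For each $E$ in this list, each word $\omega$ and each monomial $f$, there is a combination of monomials $f'$ such that
\begin{equation}\label{eq:inv}
\ell\big(\T^\nu[\tr(E\omega)f-\hbar f']\big)=0\qquad\text{for all }\nu\geq0 .
\end{equation}
For (a) this is \eqref{eq:SD}. For (b), take the $f'$ given by \eqref{eq:C} and \eqref{eq:SD} at $\nu=0$. Do the same computation after translation, and number the levels from $-m\nu$. The only difference is that the summation index $k$ may now be negative.

Each $k<0$ adds a term $-Q_{ik}P_{kj}$ to $C_{ij}$, and adds one contact term. No letter of $\omega$ or $f$ has a negative index, so this contact term is $-\delta_{ij}\,s\tr(\omega)f$. By the condition on $(i,j)$, one of $Q_{ik}$ and $P_{kj}$ is itself an expression of type (a). Then \eqref{eq:SD} evaluates the added term of $C_{ij}$ to $\hbar$ times that same contact term. The additions cancel, and \eqref{eq:inv} follows.

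\emph{Step 2: triangularity.} Call a letter \emph{free} if it is not fixed by (a). Give $P_{ij}$ the height $p(i+q-1)+qj$, and $Q_{ij}$ the height $pi+q(j+p-1)$.

Substitute the values (a) in $[P,Q]_{ij}$. The letters of the products $P_{ik}Q_{kj}$ have height at least $pi+qj+mN$, since $k\geq\max(i,j)-1$. Those of the products $Q_{ik}P_{kj}$ have height at least $pi+qj$, with equality only for $P_{i-q+1,j}$ and $Q_{i,j-p+1}$. At most one of these two is free. Every free letter arises in this way from a relation (b). Its coefficient there is one of the two blocks in \eqref{eq:extreme}, whose planar values are nonzero.

So the scalar equations (a) and (b) determine each free letter from free letters of greater height. The same is true of their linearizations at the planar values. The height increases by a bounded amount at each step.

\emph{Step 3: comparison.} Let $\tilde\ell_d(f)$ be the right side of \eqref{eq:finite} divided by $\Theta_\nu$, evaluated at $\nu=0$. An exponential polynomial which vanishes for large $\nu$ is zero, and $\Theta_\nu\neq0$ for $\nu\geq0$. So $\tilde\ell$ is well defined and linear, and $\tilde\ell_d(\T^\nu f)$ is the same expression at $\nu$. For the same reason, every polynomial relation among sequences $\ell_d(\T^\nu f)$ that holds for large $\nu$ passes to $\tilde\ell$. We must prove that $\tilde\ell=\ell$.

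The planar values of $\ell$ and $\tilde\ell$ both solve (a) and (b), and they agree at high levels. By Step 2 they agree everywhere. Hence $\tilde\ell$ also satisfies Lemma~\ref{lem:order}.

Suppose that $\ell_d\neq\tilde\ell_d$, with $d$ minimal. Choose a monomial in the centred letters on which they differ, of maximal degree $r$. Then $1\leq r\leq2d$. Keep its pattern of traces and vary its letters. This makes $\ell_d-\tilde\ell_d$ a nonzero $r$-linear form $\Phi$. By \eqref{eq:inv} and the choices of $d$ and $r$, the form $\Phi$ vanishes when one argument is the linear part of a relation (a) or (b).

Modulo these linear parts, Step 2 writes any centred letter as a combination of letters whose heights lie in an interval of fixed length, placed as high as we wish. The $r$-tuples of letters lying in such intervals form finitely many classes modulo $\T$. By Proposition~\ref{prop:finite}, $\Phi$ vanishes on all high enough members of each class. So $\Phi=0$, a contradiction.
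\end{proof}

\subsection{Conclusion of the proof}

\begin{theorem}[Main theorem]\label{th:main}
Let $m\geq1$, let the vertex weights $t_c$ be nonzero, and let the degrees be bounded as in Section~\ref{sec:bounded}. For every genus $h\geq0$ there are polynomials $\mathcal P_{h,c}$ over $\K$, $c\in\mathbb Z/m\mathbb Z$, of degree at most $2h$ in their first variable, such that for all $n\geq1$
\begin{equation}\label{eq:main}
\boxed{\ R_n^{(h)}=\frac{\mathcal P_{h,\,n\bmod m}(n;\theta_{1,n},\dots,\theta_{N,n})}{\tau_n^{\,4h+2}}\ }
\end{equation}
with $\theta_{a,n}$ and $\tau_n$ given by \eqref{eq:tau}. Moreover:
\begin{enumerate}
\item For $h=0$ the numerator is $R_n^\infty\tau_{n-1}\tau_{n+1}$.
\item Along each diagonal, the half-mobile generating functions $\ell_{2h}(\tr P_{ij})$ and $\ell_{2h}(\tr Q_{ij})$ have the same form, with denominator $(\tau_i\tau_{j+1})^{4h+1}$.
\item For $m=1$, the numerator of \eqref{eq:main} can be taken of degree at most $4h+2$ in each $\theta_{a,n}=X_a^n$.
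\end{enumerate}
\end{theorem}

\begin{proof}
Write $n=m\nu+c$ with $1\leq c\leq m$. Apply Proposition~\ref{prop:all} to $f=\tr R_c$ and $d=2h$. By Theorem~\ref{th:rec} and Proposition~\ref{prop:hol}, we may take $\Theta_\nu=\tau_n^{4h+2}$. Since $X_a^\nu=\theta_{a,n}/\theta_{a,c}$, equations \eqref{eq:Rell} and \eqref{eq:finite} give \eqref{eq:main}.

Item 1 is Proposition~\ref{prop:planar}. For item 2, each of the two inverses in \eqref{eq:rec} produces at most $4h+1$ planar factors. Item 3 is proved in Appendix~\ref{app:deg}.
\end{proof}

For $m=1$ the numerator is therefore determined by its first $(2h+1)(4h+3)^N$ values, which Theorem~\ref{th:rec} provides.

\section{Applications}\label{sec:app}

\subsection{The case of $p$-constellations}

In any genus, $p$-constellations are the $p$-coloured Eulerian maps whose black faces all have degree $p$. So we take $m=p$, and $N=q-1-q/p$. After rescaling $z$ and the $g_k$, we may set $\tilde g_p=1$. Then $\beta_c(z)=R_c^\infty+z$, and \eqref{eq:chi0} gives
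\[
Y(z)=\frac1z\prod_c(R_c^\infty+z),\qquad Z(z)=z+\Big[\sum_kg_k\,Y(z)^{k/p}\Big]_{\leq0},
\]
where the bracket keeps the nonpositive powers of $z$. The $R_c^\infty$ are fixed by $Z(-R_c^\infty)=-t_c$, and
\[
\theta_{a,n}=\prod_{i=0}^{n-1}\frac{R_i^\infty+w_a}{R_i^\infty+\bar w_a}.
\]
Equation \eqref{eq:planar} is then the planar two-point function with $p$ vertex weights. For equal weights it is the formula conjectured in \cite{BDG03} and proved in \cite{BEGO}. The case $p=2$ is the problem solved in \cite{FG}.

In genus $h$, Theorem~\ref{th:main} gives a rational expression with denominator $(u_{n+1}\cdots u_{n+p})^{4h+2}$. When $N=1$, that is for bipartite quadrangulations and three-coloured triangulations, we simply have $u_n=1-\theta_{1,n}$.

\subsection{The case of two marked vertices}

Here the degrees are arbitrary. Let $G_n^{(h)}$ count the unicellular mobiles of genus $h\geq1$ with a marked unweighted vertex of label $n$, each divided by its number of automorphisms. These are the maps with two marked vertices, the second of colour $n$ and at oriented distance between $1$ and $n$ from the first.

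Up to normalization, the Wishart density depends on its parameter $t$ through the factor $(\det R)^{t/\hbar}$. Differentiating with respect to the weight of the label $n$ alone therefore inserts $\hbar^{-1}\tr\log R_n$, minus its mean at zero face weights. By Laplace's method, its expansion in $\hbar$ is given by the Taylor series of the logarithm. Moreover $\det H_{[n]}=\prod_{i<n}\det(R_i\cdots R_0)$. Hence
\[
G_n^{(h)}=F_{n+1}-2F_n+F_{n-1}-(t_0/t_n)^{2h}F_1,\qquad F_n=\ell_{2h}\big(\log\det H_{[n]}\big).
\]
For bounded degrees, Lemma~\ref{lem:order} and Proposition~\ref{prop:all} show that $G_n^{(h)}$ is rational in $n$ and the $\theta_{a,n}$ on each residue class.

On the torus, \eqref{eq:hess} leaves only four terms. For an expression $\Phi$ in $O_1,\dots,O_r$, write
\[
\{\Phi\}=\sum_{k_j,l_j<n}\Phi\,\prod_{j=1}^r\big(\bar H_{[n]}^{-1}\big)_{l_jk_{j+1}},\qquad k_{r+1}=k_1 .
\]
Then, for $h=1$,
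\[
F_n=\{W_1(O_1)\}-\tfrac12\{W_0(O_1,O_2)\}+\tfrac13\{W_0(O_1O_3O_2)\}-\tfrac14\{W_0(O_1O_3)W_0(O_2O_4)\}.
\]
As a check, take $m=1$, $t_0=1$ and zero face weights. Then $F_1=\frac13-\frac14=\frac1{12}$ and $F_2=0-\frac32+4-\frac94=\frac14$. So $G_1^{(1)}=0$, as it must be.

\section{Conclusion}\label{sec:conc}

We have shown that the determinants of the planar problem govern the two-point function of coloured Eulerian maps on every orientable surface. Each handle raises the bound on the exponent of $\tau_n$ by four and the bound on the degree in $n$ by two.

Some questions are left open. We have not proved that these bounds are attained. For $m\geq2$ the numerator is a polynomial, but we have no explicit bound on its degree in the $\theta_{a,n}$; the natural guess is $m(4h+2)$. We have not treated nonorientable surfaces, on which the edges of an Eulerian map have no canonical orientation.

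\appendix

\section{Algebraicity of the amplitudes}\label{app:alg}

Assume bounded degrees, and put $a(x)=(x-A)^{-1}$ and $b(y)=(y-B)^{-1}$. Consider boundaries of the form $a(x)$ or $a(x_1)b(y_1)\cdots a(x_k)b(y_k)$, with arbitrary projections $\Pi_c$ inserted between the factors. We show that their amplitudes are algebraic series over $\K$ in the $1/x_i$ and $1/y_i$. For $m=1$ these amplitudes were computed in \cite{EO}. We use two published results.

\begin{itemize}
\item When all boundaries are of the form $a(x_i)$, the amplitudes are the correlators of constellations with internal faces. For generic weights they obey topological recursion on the spectral curve, whose coefficients are algebraic in the weights, and they are rational in its uniformizing variables \cite[Section 2]{BCCG}. They are thus algebraic in the weights and the $x_i$. Specializing one weight at a time, they remain algebraic for all values of the weights.
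\item Suppose that a polynomial system, with algebraic power series in $\zeta_1,\dots,\zeta_k$ as coefficients, has a formal solution in which each unknown depends only on a prescribed initial segment of the variables. Then it has an algebraic solution with the same property \cite[Theorem 1.4]{Pop}.
\end{itemize}

Let $\Omega$ be a list of further boundaries. Integration by parts gives the loop equation
\begin{align}\label{eq:loop}
W_h(B\Pi_c\omega,\Omega)={}&W_h(\tilde V'(A)\Pi_c\omega,\Omega)
+\sum_{\omega'A\omega''\in\Omega}W_h\big(\Pi_c\omega\Pi_{c+1}\omega''\omega',\ \Omega\setminus\{\omega'A\omega''\}\big)\notag\\
&+\sum_{\omega=\omega'A\omega''}\Big[W_{h-1}(\Pi_c\omega',\Pi_{c+1}\omega'',\Omega)\notag\\
&\hspace{24mm}+\sum W_{h'}(\Pi_c\omega',\Omega')\,W_{h''}(\Pi_{c+1}\omega'',\Omega'')\Big].
\end{align}
The outer sums run over the occurrences of $A$, and the inner sum over $h'+h''=h$ and $\Omega'\sqcup\Omega''=\Omega$.

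We argue by induction on $2h+r$, where $r$ is the number of boundaries, and then on the number of factors $b$. If there is no such factor, the first result applies. Otherwise let $\mathcal U_c=W_h(\Pi_ca(x)\,\omega\,b(y),\Omega)$. Use $yb(y)=1+b(y)B$ and \eqref{eq:loop}.

Adjacent factors $a(x')\Pi_{c'}a(x)$ may appear. They are removed by taking a divided difference and keeping one residue class of exponents, and both operations preserve algebraicity. The terms of genus $h-1$ and those which join two boundaries have smaller $2h+r$. In a product, one factor can keep the value of $2h+r$ only if the other is a planar disc. It then has fewer factors $b$, unless this disc is $W_0(\Pi_ca(x))$. Therefore
\[
y\,\mathcal U_c=\Big[\big(\tilde V'(x)+W_0(\Pi_ca(x))\big)\,\mathcal U_{c+1}\Big]_{<0}+\text{an algebraic series},
\]
where the bracket keeps the negative powers of $x$.

Write $\mathcal U_c=\sum_{i=1}^{p-1}x^{-i}\mathcal U_{c,i}+x^{-p}\mathcal U_{c,*}$, with the $\mathcal U_{c,i}$ independent of $x$. We obtain a system of the kind covered by the second result, with $1/x$ as the last variable. Its formal solution is unique, by iteration in $1/y$. Hence it is algebraic.

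\section{Proof of the degree bound for $m=1$}\label{app:deg}

Write $X(z)=z+\sum_{j=0}^{q-1}x_jz^{-j}$ and $Y(z)=R\,\big(z^{-1}+\sum_{j=0}^{p-1}y_jz^j\big)$, and put $\mathbb F=\mathbb Q(R,x_j,y_j)$. Suppose first that $t_0$, the $\lambda_k$ and the $\tilde\lambda_k$ are algebraically independent over $\mathbb Q$. The limit equations express the $p+q+1$ weights rationally in the $p+q+1$ generators of $\mathbb F$. So these generators are algebraically independent too.

Topological recursion sums residues over all the zeros of $dX$, so the amplitudes with words in $A$ lie in $\mathbb F$. By \eqref{eq:loop}, all amplitudes do. By Theorem~\ref{th:rec}, $R_n^{(h)}\in\mathbb F$.

The $2N$ ordered double points are the solutions of
\begin{equation}\label{eq:dp}
\sum_{j\geq1}x_j\sum_{i=1}^jw^{-i}\bar w^{\,i-j-1}=1,\qquad\sum_{j\geq1}y_j\sum_{i=1}^jw^{i}\bar w^{\,j+1-i}=1 .
\end{equation}

\emph{The Galois group over $\mathbb F$ permutes them transitively.} The equations can be solved for $x_1$ and $y_1$. They therefore generate a prime ideal of $\mathbb Q[R,x_j,y_j,w^{\pm1},\bar w^{\pm1}]$, which stays prime over $\mathbb F$.

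\emph{The $X_a$ are multiplicatively independent.} We use the degeneration of \cite[Appendix C]{BEGO}. Put $x_j=\delta^{j-1}a_j$ and $y_j=\delta^{j-1}b_j$ with new indeterminates, and put $w=\delta/\eta$ and $\bar w=\xi/\delta$. At $\delta=0$, the system \eqref{eq:dp} becomes
\[
\xi=\sum_{j\geq1}a_j\eta^j,\qquad\eta=\sum_{j\geq1}b_j\xi^j .
\]
It has $N$ simple nonzero solutions $(\xi_a,\eta_a)$, which lift to all the double points. A relation $\prod X_a^{k_a}=1$ implies $\prod(\xi_a\eta_a)^{\pm k_a}=1$, with fixed signs. Eliminating $\eta$ gives
\[
(a_1b_1-1)\,\xi+(a_1b_2+a_2b_1^2)\,\xi^2+\dots=0 .
\]
So at a generic point of the hypersurface $a_1b_1=1$, exactly one nonzero solution tends to $(0,0)$, while the others keep finite nonzero coordinates. One particular $k_a$ therefore vanishes in every relation. By transitivity, they all do.

Now let $e=4h+2$ and $\Delta_n=\det(\bar w_a^{\,n+b}-w_a^{n+b})$. The Galois group changes $\Delta_n$ at most by a sign, so $\Delta_n^eR_n^{(h)}\in\mathbb F$. By \eqref{eq:main}, this sequence is an exponential polynomial in $n$, with bases of the form
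\[
\prod_aw_a^{k_a}\,\bar w_a^{\,e-k_a},\qquad k_a\geq0 .
\]
Its minimal recurrence has coefficients in $\mathbb F$, so the set of bases is stable under the Galois group. Apply an automorphism which exchanges $w_a$ and $\bar w_a$. By multiplicative independence, $e-k_a\geq0$.

It follows that $\tau_n^eR_n^{(h)}$ is killed by
\[
\prod_{0\leq k_1,\dots,k_N\leq e}\big(\T-X_1^{k_1}\cdots X_N^{k_N}\big)^{2h+1}.
\]
By Lemma~\ref{lem:double}, each coefficient in $\eps$ of this identity depends continuously on the parameters, as long as $t_0\lambda_q\tilde\lambda_p\neq0$. Algebraically independent parameters are dense, so the identity always holds. This proves item 3 of Theorem~\ref{th:main}.

\end{document}
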